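# Towers and ∀∃-embeddings in groups hyperbolic relative to virtually polycyclic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perin showed that a torsion-free hyperbolic group is a tower over each of its elementarily embedded subgroups, and Perez extended this to toral relatively hyperbolic groups. We treat every torsion-free group $G$ that is hyperbolic relative to virtually polycyclic subgroups, and we obtain an equivalence. A subgroup $H$ that is not virtually polycyclic satisfies the same ∀∃-sentences as $G$, with constants in $H$, if and only if $G$ is a tower over $H$ relative to $H$.

## 1. Introduction

Sela [S3] and Kharlampovich–Myasnikov [KM2] answered a question of Tarski by showing that first-order sentences cannot tell non-abelian free groups apart. A finer problem is to describe the *elementarily embedded* subgroups $H$ of a group $G$, those satisfying the same sentences as $G$ with constants in $H$. For hyperbolic groups the answer is given by Sela's towers.

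**Theorem 1.1** (Sela [S4], Perin [Pn]; in this form [GLS]). *A non-abelian subgroup $H$ of a torsion-free hyperbolic group $G$ is elementarily embedded if and only if $G$ is a tower over $H$ relative to $H$.*

For relatively hyperbolic groups, one implication is known when the parabolic subgroups are abelian.

**Theorem 1.2** (Perez [Pz]). *A toral relatively hyperbolic group is a tower over each of its elementarily embedded subgroups.*

Write $H\preceq_2G$ if $H\le G$ and every ∀∃-sentence with constants in $H$ that holds in $H$ also holds in $G$. Then $H$ is existentially closed in $G$, so the two groups satisfy exactly the same ∀∃-sentences with constants in $H$. The closest result toward a converse of Theorem 1.2 concerns floors of free product type.

**Theorem 1.3** (André–Fruchter [AF]). *If $K$ is torsion-free and acylindrically hyperbolic, then $K\preceq_2K*\mathbb Z$.*

**Definition 1.4.** Let $\mathcal C$ be the class of finitely generated torsion-free groups that are hyperbolic relative to finitely many virtually polycyclic subgroups. A subgroup of a group in $\mathcal C$ is *small* if it is virtually polycyclic, and *large* otherwise.

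**Main Theorem.** *Let $G\in\mathcal C$ be large and let $H\le G$. Then $H\preceq_2G$ if and only if $H$ is large and $G$ is a tower over $H$ relative to $H$.*

This improves Theorem 1.2 in three ways.

1. The parabolic subgroups need not be abelian, so $G$ need not be CSA. For example, all torsion-free lattices in rank one simple Lie groups are covered.
2. Only ∀∃-sentences are needed, and the tower obtained is relative to $H$.
3. The converse holds. To our knowledge it is new even for toral relatively hyperbolic groups.

We do not prove that towers give fully elementary embeddings. That question is already open for $K\le K*\mathbb Z$ [AF].

The forward implication follows the scheme of [Pn, GLS, Pz]. The converse follows the method of test sequences and formal solutions [S2, KM1, AF]. Other borrowed arguments are credited where they occur.

### 1.1 Towers, splittings, and preretractions

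We use the following facts about $\Gamma\in\mathcal C$.

**(F1)** [O1, O2] Each $g\ne1$ lies in a unique maximal small subgroup $E(g)$, which is malnormal. We write $x\sim y$ if $E(x)=E(y)$. We call $g$ *loxodromic* if $E(g)$ is cyclic, and otherwise call $g$ and $E(g)$ *parabolic*. Large subgroups contain loxodromic elements and non-abelian free groups. There are finitely many conjugacy classes of parabolic subgroups. A finite family $\mathcal E$ of pairwise non-conjugate maximal small subgroups is *admissible* if it represents all these classes. The group $\Gamma$ is hyperbolic relative to every admissible family.

**(F2)** $\Gamma$ is finitely presented. It is also *equationally noetherian*: every system of equations in finitely many variables is equivalent over $\Gamma$ to a finite subsystem. Indeed, virtually polycyclic groups are linear, and this property passes from the peripheral subgroups to $\Gamma$ [GH].

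**(F3)** $\mathcal C$ is closed under free products and retracts. A retract is undistorted, hence hyperbolic relative to its intersections with the peripheral subgroups [Hr].

Surfaces are compact and may be non-orientable. A hyperbolic surface is *non-exceptional* if it is a once-punctured torus or has $\chi\le-2$. These are the hyperbolic surfaces carrying pseudo-Anosov maps. We also use Nielsen's theorem.

**(F4)** [He, Theorem 13.1] An injection between fundamental groups of hyperbolic surfaces with nonempty boundary that sends boundary subgroups into boundary subgroups is induced by a finite covering.

**Definition 1.5.** A *centered splitting* is a minimal graph of groups with a central vertex group $Q=\pi_1\Sigma$, where $\Sigma$ is hyperbolic, and exterior vertex groups $B_1,\dots,B_n$, $n\ge1$. There is one edge for each boundary component of $\Sigma$. It carries the group of that component and joins the center to an exterior vertex.

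Distinct maximal boundary subgroups of $Q$ intersect trivially. Hence

$$\text{a nontrivial element fixes at most one exterior vertex of the Bass–Serre tree.}\tag{1}$$

**Definition 1.6.** Let $H\le G_1\le G\in\mathcal C$, with $H$ large. Then $G$ is a *floor over $G_1$ relative to $H$* if one of the following holds.

- $G=G_1*\mathbb Z$.
- $G$ has a centered splitting with $\Sigma$ non-exceptional, $G_1=\tilde B_1*\dots*\tilde B_n$ for some conjugates $\tilde B_i$ of the $B_i$, $H\le\tilde B_1$, and there is a retraction $r:G\to G_1$ with $r(Q)$ large.

A floor of the second kind is *simple* if $n=1$. We call $G$ a *tower over $H$ relative to $H$* if there is a chain $G=G_0>\dots>G_m=H$, $m\geq0$, of floors relative to $H$.

In a toral relatively hyperbolic group, large means non-abelian, so these are the usual towers. Note that $G_1\neq G$. Otherwise $Q$, which is freely indecomposable relative to its boundary, would be conjugate into some $B_i$.

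**Remark 1.7.** In general "large" cannot be weakened to "non-abelian". Let $N=\langle a,b\rangle$ be the Heisenberg group, $z=[a,b]$, $H=N*\mathbb Z$ and $G=H*_{z=[x,y]}F(x,y)$. Then $G\in\mathcal C$ by [Da], and $G$ retracts to $H$ with $r(Q)=N$. Every solution of $[x,y]=z$ in $H$ lies in $N$, and so commutes with $z$. This fails in $G$.

Given $p:Q\to G$, a non-nullhomotopic two-sided simple closed curve is *pinched* if $p$ kills it.

**Lemma 1.8** ([GLS], as quoted in [Pz, §1.1]). *Let $G$ be finitely generated and torsion-free, with a centered splitting. Let $p:Q\to G$ send boundary subgroups into conjugates of exterior groups. Cut $\Sigma$ along a maximal family of disjoint non-parallel pinched curves, and let $S$ be a component. Then one of the following holds.*

1. *$p(\pi_1S)$ fixes an exterior vertex.*
2. *For some incompressible $Z\subseteq S$, the map $p$ sends $\pi_1Z$ onto a finite index subgroup of a conjugate of $Q$, taking boundary subgroups into boundary subgroups.*

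The next result adapts a criterion of [GLS] to our notion of floor.

**Proposition 1.9.** *Let $G\in\mathcal C$ have a centered splitting with $\Sigma$ non-exceptional, and let $H\le B_1$ be large. Suppose that $p:Q\to G$ is a conjugation on each boundary subgroup, has large image, and is not an isomorphism onto a conjugate of $Q$. Then $G$ is a floor relative to $H$.*

*Proof.* Let $S_1,\dots,S_k$ be the components in Lemma 1.8, and suppose that its second alternative occurs. Since $\chi(Z)\ge\chi(\Sigma)$, comparing ranks shows that $\chi(Z)=\chi(\Sigma)$ and that $p$ maps $\pi_1Z$ isomorphically onto a conjugate of $Q$. By (F4), $Z$ is homeomorphic to $\Sigma$. Its complement consists of annuli and Möbius bands, and counting boundary components shows that these are all collars. So $p$ is an isomorphism onto a conjugate of $Q$, which is excluded.

Cap off the pinched curves to obtain surfaces $\hat S_j$. After conjugation, $p$ induces maps $p_j:\pi_1\hat S_j\to B_{i(j)}$. By (1), each component of $\partial\Sigma$ in $S_j$ is attached to $B_{i(j)}$, and $p_j$ agrees on it with the attaching map up to conjugation in $B_{i(j)}$.

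*Suppose that $n=1$.* Killing the pinched curves gives a quotient $\pi_1\hat S_1*\dots*\pi_1\hat S_k*F$ of $Q$, with $F$ free. Map it to $B_1$ using any conjugates of the $p_j$ and any map on $F$. Every such map extends to a retraction $G\to B_1$.

Some $p_j$ is nontrivial. If the others are trivial and $F=1$, the image of $Q$ is conjugate to $p(Q)$, and so is large. Otherwise we make the image large by choosing a conjugator or the map on $F$ suitably. This is possible because every nontrivial element of $B_1$ has a conjugate outside any given maximal small subgroup.

*Suppose that $n\ge2$.* Let $\hat B_i$ be obtained by attaching to $B_i$ the surfaces $\hat S_j$ that have boundary on it. Killing the pinched curves in $G$ gives the free product of the $\hat B_i$, some closed surface groups, and a free group. The $p_j$ define retractions $\hat B_i\to B_i$. So there is a surjection $q:G\to B_1*\dots*B_n$ that is the identity on $B_1$ and a conjugation on each $B_i$.

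By surjectivity, some conjugate $\tilde B_i$ maps onto the factor $B_i$, and we take $\tilde B_1=B_1$. These conjugates define a section of $q$, and hence a retraction onto $\tilde B_1*\dots*\tilde B_n$. The image of $Q$ contains nontrivial elements conjugate into two different free factors, so it is large. ∎

**Proposition 1.10.** *Let $A\in\mathcal C$ be large and freely indecomposable relative to a finitely generated subgroup $A_0$. Suppose that $A_0$ is trivial or large, and contains a conjugate of each parabolic subgroup. Suppose also that $A$ is not a closed surface group with $\chi\le-2$. Then $A$ has a minimal splitting $\Lambda$, with finitely generated vertex groups, satisfying the following.*

1. *Its tree is bipartite, with small and large vertex stabilizers and nontrivial edge stabilizers. Small vertices have pairwise distinct stabilizers, each a maximal small subgroup.*
2. *Some large vertices are* surface vertices*: they carry non-exceptional surfaces whose boundary groups are exactly the incident edge groups. The group $A_0$ fixes a non-surface vertex.*
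3. *The group $\operatorname{Aut}(A,A_0)$ of automorphisms fixing $A_0$ pointwise has a finite index subgroup $\mathcal M$ that acts by conjugation on each non-surface vertex group and sends each surface group to a conjugate.*
4. *Each vertex group is elliptic in every simplicial $A$-tree in which $A_0$ is elliptic and no loxodromic element fixes an edge.*

*Proof.* Start with the canonical JSJ tree over small subgroups relative to $A_0$ [GL2, §9.3; GL1, §3.3]. It satisfies item 1 and is invariant under $\operatorname{Aut}(A,A_0)$. Its edge groups are elliptic in every splitting over small subgroups relative to $A_0$. Each large vertex group either has this ellipticity property too (it is *rigid*) or carries a hyperbolic surface whose boundary groups are the incident edge groups. If $A_0$ is large, it fixes a rigid vertex. Automorphisms in $\operatorname{Aut}(A,A_0)$ induce only finitely many outer automorphisms of a rigid group [GL1, Proposition 4.7].

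A small vertex group is cyclic or conjugate into $A_0$. This gives items 3 and 4 at small and rigid vertices. If a surface group acts on a tree with elliptic boundary and no fixed point, then a non-peripheral element fixes an edge. Such elements are loxodromic, so item 4 holds at surfaces too.

It remains to remove the exceptional surfaces. Split each once-punctured Klein bottle along its unique non-separating two-sided curve. Split a closed non-orientable surface of genus three along its unique one-sided curve with orientable complement. In both cases insert a new cyclic vertex. The refined tree is still invariant. The remaining exceptional surfaces are pairs of pants and twice-punctured projective planes. They have finite mapping class groups, and we regard them as non-surface vertices. ∎

**Definition 1.11** (after [Pn]). Two homomorphisms $f,f':A\to G$ are *related* if they differ by a conjugation on each non-surface vertex group of $\Lambda$, and $f(Q)$ is large exactly when $f'(Q)$ is large for each surface group $Q$. If $A\le G$, a *preretraction* is a map related to the inclusion.

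**Lemma 1.12** (compare [GLS, Pz]). *If $p:A\to A$ maps each vertex group of $\Lambda$ isomorphically onto a conjugate of itself, then $p$ is an automorphism.*

*Proof.* By item 1, vertices are determined by their stabilizers, and a small vertex and a large vertex are adjacent exactly when their stabilizers meet nontrivially. So $A_{\varphi(v)}=p(A_v)$ defines a $p$-equivariant simplicial map $\varphi$ of the tree, preserving each orbit of vertices.

Two distinct edges at a large vertex have stabilizers generating a large group, so they are not folded. Suppose that $v,v'$ are neighbors of a small vertex $u$ and $\varphi(v)=\varphi(v')$. Then $v'=av$ with $p(a)\in p(A_v)$, so we may take $a\in\ker p$. Now $u$ and $au$ are neighbors of $v'$ with the same image. Hence $a\in A_u\cap\ker p=1$. Thus $\varphi$ is injective, and so is $p$.

At each vertex, $\varphi$ induces an injection between two finite sets of edge orbits of the same size. So $\varphi$ is locally surjective, hence surjective, and therefore $p$ is onto. ∎

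### 1.2 Proof of the main theorem

The two results below are proved in §7 and §6, respectively.

**Main Proposition A.** *If $G\in\mathcal C$ is large and $H\preceq_2G$ is a proper subgroup, then $H$ is large and $G$ is a floor relative to $H$.*

**Main Proposition B.** *If $G\in\mathcal C$ is a simple floor over a large subgroup $H$, then $H\preceq_2G$.*

**Lemma 1.13.** *If $G\in\mathcal C$ is a floor over $G_1$ relative to $H$, then $G$ and $G_1$ satisfy the same ∀∃-sentences with constants in $H$.*

*Proof.* If $G=G_1*\mathbb Z$, apply Theorem 1.3. Otherwise we use the stabilization trick of [GLS]. The group $G'=G*F(t_2,\dots,t_n)$ has a centered splitting with center $Q$ and a single exterior group
$$B'=\tilde B_1*t_2\tilde B_2t_2^{-1}*\dots*t_n\tilde B_nt_n^{-1}.$$
The obvious isomorphism $\theta:G_1\to B'$ fixes $H$. Killing the $t_i$ and then applying $\theta\circ r$ gives a retraction $G'\to B'$ under which $Q$ has large image. So $B'\preceq_2G'$ by Main Proposition B, while $G\preceq_2G'$ by Theorem 1.3. ∎

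*Proof of the Main Theorem.* Every group in a tower is a retract of $G$, and so lies in $\mathcal C$. If $G$ is a tower over $H$ relative to $H$, then Lemma 1.13 gives $H\preceq_2G$.

Conversely, suppose that $H\preceq_2G$ and $H\ne G$. Main Proposition A makes $G$ a floor over some $G_1$ relative to $H$, and $H\preceq_2G_1$ by Lemma 1.13. Repeat the argument with $G_1$. The retractions $G\to G_1\to\cdots$ are non-injective, so the process stops by Lemma 3.1 below. It can only stop at $H$. ∎

## 2. First-order logic

**Lemma 2.1.** *For $G\in\mathcal C$ there is a word $w$ such that $w(x,y)=1$ if and only if $\langle x,y\rangle$ is small.*

*Proof.* Choose $m,d\geq 1$ so that in every small subgroup the $m$-th powers generate a solvable group of derived length at most $d$. Put
$$u_0=x^m,\quad v_0=y^m,\quad u_{k+1}=[u_k,v_k],\quad v_{k+1}=u_ku_{k+1}u_k^{-1},\quad w=u_d.$$
Then $w(x,y)=1$ when $\langle x,y\rangle$ is small.

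Otherwise $u_0,v_0$ are nontrivial and $u_0\not\sim v_0$. If $u_k,v_k$ have this property, then $u_{k+1}\neq1$. If we had $u_{k+1}\sim v_{k+1}$, malnormality would put $u_k$, and then $v_k$, in $E(u_{k+1})$. So the property persists, and $u_d\neq1$. ∎

Thus a tuple $(x_i)$ generates a small subgroup exactly when all $w(x_i,x_j)$ vanish. This is a quantifier-free condition.

**Lemma 2.2.** *Let $G\in\mathcal C$ and $H\preceq_2G$.*

1. *$H$ is a retract of $G$, and so $H\in\mathcal C$. If $G$ is large, so is $H$.*
2. *$E_G(h)\le H$ for all $h\in H\setminus\{1\}$.*
3. *Every parabolic subgroup of $G$ is conjugate into $H$. One existential formula with constants in $H$ defines the non-loxodromic elements in both groups.*

*Proof.* (1) Consider all equations with constants in $H$ satisfied by a generating tuple of $G$. Since $G$ is finitely generated, (F2) shows that this system is equivalent over $G$ to a finite subsystem. That subsystem has a solution in $H$, which defines a retraction. Largeness is existential by Lemma 2.1.

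(2) The group $E_H(h)$ is virtually polycyclic, so it is a product $\langle a_1\rangle\cdots\langle a_k\rangle$ of cyclic subgroups. For each $n$, the group $H$ satisfies the ∀∃-sentence saying that every $x\in E(h)$ equals $y_1^na_1^{r_1}\cdots y_k^na_k^{r_k}$ for some $y_i\in E(h)$ and $0\le r_i<n$. These sentences hold in $G$, so $E_H(h)$ maps onto every finite quotient of $E_G(h)$. By Mal'cev's theorem, subgroups of virtually polycyclic groups are profinitely closed. Hence $E_H(h)=E_G(h)$.

(3) Choose an element $q_j\neq1$ in a representative of each conjugacy class of parabolic subgroups of $H$. Let $\nu(x)$ be the formula
$$x=1\ \vee\ \bigvee_j\exists z\ w(zxz^{-1},q_j)=1.$$
Among any two elements of $\mathbb Z$ and their sum, one is even. So $H$ satisfies
$$\forall x,y\ \Big(w(x,y)=1\ \to\ \nu(x)\vee\big([x,y]=1\wedge\exists s\ s^2\in\{x,y,xy\}\big)\Big),$$
and so does $G$.

Suppose that a parabolic subgroup $P$ of $G$ is conjugate to no $E_G(q_j)$. The sentence makes $P$ abelian, hence free abelian of rank at least two. It then fails for two elements of a basis of $P$, because square roots of nontrivial elements of $P$ lie in $P$. So there is no such $P$, and (2) completes the proof. ∎

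## 3. Ultrapowers and ℝ-trees

Fix a non-principal ultrafilter $\omega$. Limits are taken along $\omega$, and "a.s." means for $\omega$-almost all $n$. Let $\Gamma\in\mathcal C$ be large, and let $\Gamma^*\geq\Gamma$ be its ultrapower. A sequence of homomorphisms $h_n:L\to\Gamma$ defines a homomorphism $h_\omega:L\to\Gamma^*$.

**Lemma 3.1.** *If $L$ is finitely generated, every homomorphism $L\to\Gamma^*$ has the form $h_\omega$. There is no infinite chain of non-injective epimorphisms between finitely generated subgroups of $\Gamma^*$.*

*Proof.* Apply (F2) to the relations of $L$, and to the union of the relations of the groups in a chain, respectively. ∎

For an admissible $\mathcal E$, let $X_{\mathcal E}$ be the Cayley graph of $\Gamma$ with respect to a finite generating set together with $\bigcup\mathcal E$. It is hyperbolic, and the action of $\Gamma$ is acylindrical [O3]. For $g\ne1$, put $\operatorname{Ax}(g)=uE$ if $g\in uEu^{-1}$ with $E\in\mathcal E$. Otherwise let $\operatorname{Ax}(g)$ be a quasi-axis of $g$, with uniform constants.

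**Lemma 3.2.** *There is a constant $C$ with $d(x,\operatorname{Ax}(g))\le C(d(x,gx)+1)$ for all $x$ and all $g\neq1$.*

*Proof.* Positive stable translation lengths are bounded away from zero [Bo]. So in the case of a quasi-axis, the usual displacement estimate applies to a bounded power of $g$.

In the other case, let $y$ be a point of the coset. Every $g^k$ moves $y$ by at most $1$. By hyperbolicity it moves a point of $[y,x]$ by a uniformly bounded amount, unless that point is within about $k\,d(x,gx)$ of $x$. The powers of $g$ are distinct, so acylindricity gives the bound. ∎

The next lemma is a form of Baumslag's lemma [Ba]; compare also [GH].

**Lemma 3.3.** *Let $\hat\Gamma\le\Gamma^*$ be generated by $\Gamma$ and the groups $E^*$, $E\in\mathcal E$.*

1. *$\hat\Gamma$ is obtained from $\Gamma$ by amalgamating each $E^*$ along $E$. Denote its Bass–Serre tree by $\mathcal T$.*
2. *$\hat\Gamma$ consists of the sequences that are a.s. bounded in $X_{\mathcal E}$.*
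3. *If $(g_n)\in\hat\Gamma$ is hyperbolic in $\mathcal T$, then $g_n$ is a.s. loxodromic.*

*Proof.* (1) Suppose that a reduced word $g_0e_1g_1\cdots e_mg_m$ is trivial, where $m\ge1$, $g_j\in\Gamma$ and $e_j\in E_j^*\setminus E_j$. A.s. it gives a closed path of bounded length in the coned-off Cayley graph, visiting $m$ cone points, with consecutive ones distinct. Take a shortest subpath returning to the same cone point, or the whole path if there is no repetition. This closed path visits some cone point, say the $j$-th, exactly once.

The two edges at that point therefore lie on an embedded loop of bounded length. The coned-off graph has only finitely many such loops through each edge. So $e_j$ is a.s. constant, a contradiction.

(2) Write a bounded sequence letter by letter.

(3) If $g_n$ is a.s. parabolic, Lemma 3.2 shows that it is conjugated into some $E\in\mathcal E$ by a bounded sequence. Then $(g_n)$ is elliptic in $\mathcal T$. ∎

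By malnormality, a nontrivial element fixes at most one edge at each $\Gamma$-vertex of $\mathcal T$. So if $a\ne1$ is elliptic, the subtree $F(a)=\bigcup_{k\ne0}\operatorname{Fix}(a^k)$ has diameter at most $2$. Moreover $\langle a\rangle$ permutes the components of $\mathcal T\setminus F(a)$ freely. The following argument is in the style of Kapovich–Weidmann [KW].

**Lemma 3.4.** *Let $a,b\in\hat\Gamma$. If $a\neq1$ fixes a vertex $v$ and $d(v,bv)>6$, then $a,b$ freely generate a free group.*

*Proof.* Put $F=F(a)$, so that $d(F,bF)>2$. Let $U^\pm$ be the component of $\mathcal T\setminus F$ containing $b^{\pm1}F$. Replacing $b$ by $a^mb$ changes $U^+$ to $a^mU^+$ and does not change $U^-$. So we may assume that $U^+$ and $U^-$ are equal or lie in different $\langle a\rangle$-orbits.

For $k>0$ we have $b^{\pm k}F\subset U^\pm$. If $b$ is hyperbolic, this follows by projecting to its axis. If $b$ is elliptic, then $F(b)$ misses $F$, and the trees $b^kF$, $k\in\mathbb Z$, lie in distinct components of $\mathcal T\setminus F(b)$.

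For $m\ne0$, each of $a^mU^\pm$ differs from both $U^+$ and $U^-$. Hence, for nonzero exponents, each term of the sequence
$$F,\quad b^{k_1}F,\quad b^{k_1}a^{m_1}b^{k_2}F,\quad\dots$$
separates its two neighbors. So the sequence never returns to $F$. ∎

Now let $X=X_{\mathcal E}$, where $\mathcal E$ consists of parabolic subgroups only. Write $|g|=d(1,g)$, and write $\|g\|$ for the stable translation length. For $L=\langle S\rangle$ with $S$ finite, put $|h|=\sum_{s\in S}|h(s)|$.

Suppose that $h_\omega:L\to\Gamma^*$ is injective and $|h_n|\to\infty$. The ultralimit of $(X,d/|h_n|,1)$ is a pointed ℝ-tree $(\hat T,o)$. The group $\Gamma^\circ$ of sequences with $|g_n|=O(|h_n|)$ acts on it, and contains $L$. The *limit tree* $T$ is the convex hull of $Lo$. The translation length of $g\in L$ in $T$ is $\lim\|h_n(g)\|/|h_n|$.

**Lemma 3.5** (compare [GH]). *Suppose that $c=(c_n)\in\Gamma^\circ\setminus\{1\}$ fixes an arc of $\hat T$. Then $\operatorname{Fix}(c)$ is a line, and every translation of this line is realized by some $(c_n^{k_n})\in\Gamma^\circ$. Any $c'\neq 1$ fixing an arc of this line commutes with $c$ and has the same fixed line.*

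*Proof.* By Lemma 3.2, $\operatorname{Fix}(c)\subseteq\lim\operatorname{Ax}(c_n)$. Cosets have diameter at most one, so $c_n$ is a.s. loxodromic. Also $0<\|c_n\|=o(|h_n|)$. This proves the first two assertions.

The quasi-axes of $c_n$ and $c'_n$ fellow travel along a segment much longer than both translation lengths. For any fixed $N$, the commutators $[c_n^i,c_n']$ with $i\le N$ a.s. move the middle of this segment by an amount bounded independently of $N$. By acylindricity, two of them coincide. So $c'_n$ commutes with a nontrivial power of $c_n$, and lies in the cyclic group $E(c_n)$. ∎

Thus arc stabilizers of $T$ are abelian, tripod stabilizers are trivial, and an arc with nontrivial stabilizer has the same stabilizer as its subarcs.

**Lemma 3.6.** *The tree $T$ is minimal if a finitely generated non-abelian subgroup fixes $o$, or if each $h_n$ is shortest among its conjugates.*

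*Proof.* A proper invariant subtree misses $o$, and all points of $Lo$ are at the same distance from it. So all points $go\neq o$ lie in one direction at $o$. A finitely generated group fixing $o$ then fixes an arc, and so is abelian. Also, moving $o$ slightly in this direction decreases $\sum_s d(o,so)$, so a conjugate of $h_n$ is a.s. shorter. ∎

Under the stabilizer conditions above, Guirardel's structure theorem takes the following form.

**Theorem 3.7** ([Gu], Main Theorem, relative version). *Suppose that $T$ is minimal and that $L$ is freely indecomposable relative to an elliptic subgroup. Then $T$ is a graph of actions in which each vertex tree is simplicial, axial, or dual to an arational measured lamination on a 2-orbifold.*

Here *axial* means a line on which the vertex group induces a finitely generated group with dense orbits. Since $L$ is torsion-free, Lemma 3.5 shows that axial vertex groups are abelian. It also shows that the orbifolds are surfaces, with fundamental group the whole vertex group.

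## 4. Twisting and shortening

Let $L$ act on a simplicial tree with base vertex $v$. Assign equivariantly to each oriented edge $e$ a central element $c_e$ of its stabilizer, with $c_{\bar e}=c_e^{-1}$. The associated *twist* is the automorphism
$$D(g)=c_{e_1}\cdots c_{e_m}\,g,\tag{2}$$
where $e_1,\dots,e_m$ is the path from $v$ to $gv$. It fixes $L_v$ pointwise, and $D^k$ is obtained by replacing each $c_e$ by $c_e^k$.

**Theorem 4.1** (Rips–Sela [RS]; see also [Gr, RW]). *Let $T$ be a graph of actions as in Theorem 3.7, and let $U\subset L$ be finite. Fix one of the types "surface" and "axial". There is $\alpha\in\operatorname{Aut}(L)$ with the following property for each $s\in U$. If $[o,so]$ meets a vertex tree of that type in an arc, then $d(o,\alpha(s)o)<d(o,so)$. Otherwise $\alpha(s)=s$.*

We need a version of the shortening argument that preserves injectivity in the limit.

**Theorem 4.2.** *Let $h_\omega$ be injective and $|h_n|\to\infty$. Suppose that $T$ is minimal and that $L$ is freely indecomposable relative to a finitely generated subgroup $B$ fixing $o$. Then there are $\alpha_n\in\operatorname{Aut}(L,B)$ such that $|h_n\alpha_n|<|h_n|$ a.s. and $(h_n\alpha_n)_\omega$ is injective.*

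*Proof.* The translates of the segments $[o,so]$, $s\in S$, cover $T$. If there is a surface or axial vertex tree, apply Theorem 4.1 to $S$ together with generators of $B$, and take $\alpha_n=\alpha$.

Otherwise $T$ is simplicial. Subdivide so that $o$ is a vertex and no edge is inverted. Choose an oriented edge $e$. Its stabilizer is abelian, and contains some $c\ne1$ by relative indecomposability. Lemma 3.5 gives $z=(h_n(c)^{k_n})$ translating the line through $e$ toward the origin of $e$ by $t=\operatorname{length}(e)/2$. Let $\alpha_n$ be the twist based at $o$ with $c_e=c^{k_n}$, supported on the orbit of $e$. Put $h'=(h_n\alpha_n)_\omega$.

Suppose that $[o,go]$ crosses $m$ translates of $e$. By (2), $h'(g)=z_1\cdots z_mg$, where $z_i$ translates the line through the $i$-th of these edges by $t$ toward $o$. Choose $x_i,y_i$ inside that edge with $z_iy_i=x_i$. The path
$$[o,x_1]\cup z_1[y_1,x_2]\cup\dots\cup z_1\cdots z_m[y_m,go]$$
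is locally geodesic. Hence $d(o,h'(g)o)=d(o,go)-mt$.

This number is positive if $m\geq1$, and $h'(g)=g$ if $m=0$. So $h'$ is injective. Some generator has $m\ge1$, so the length decreases. ∎

## 5. Test sequences

In §5 and §6, $G\in\mathcal C$ is a simple floor over a large subgroup $H$, with central group $Q=\pi_1\Sigma$ and retraction $r$. We apply §3 with $\Gamma=H$.

Give $\Sigma$ a hyperbolic metric with geodesic boundary. A *multicurve* $\mu$ is a family of disjoint two-sided simple closed geodesics in the interior. Cutting along $\mu$ gives its *pieces*. Let $T_\mu$ be the dual $G$-tree, based at a vertex fixed by $H$. Let $D_\mu$ be a twist in which each $c_e$ generates its edge group.

A *turn* is a pair of distinct adjacent edges $e,e'$ of $T_\mu$. It is *flat* for a retraction $f$ if $f(c_e)\sim f(c_{e'})$. An essential arc in a piece, with endpoints on $\mu$, determines a turn up to translation.

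**Lemma 5.1.** *Let $f:G\to H$ be a retraction killing no curve of $\mu$. Choose $\mathcal E$ to represent all $E(f(c))$, $c\in\mu$, and put $\rho=(fD_\mu^n)_\omega:G\to\hat H$. If $g\in Q$ crosses $\mu$ and its axis has no flat turn, then $\rho(g)$ has translation length $2i(g,\mu)$ in $\mathcal T$.*

*Proof.* Put $z_e=(f(c_e)^n)\in\hat H\setminus H$, and let $v_0\in\mathcal T$ be the vertex with stabilizer $H$. Send the endpoint of a path $e_1,\dots,e_m$ from the base vertex to $z_{e_1}\cdots z_{e_m}v_0$. By (2), this defines a $\rho$-equivariant map $T_\mu\to\mathcal T$. Each edge maps to a segment of length two, and two adjacent segments overlap only at a flat turn. ∎

The next two results extend to $\mathcal C$ the main step in the proof that towers are limit groups; see [S1] and the appendix of [GLS].

**Lemma 5.2.** *There is a multicurve $\mu$ such that $r$ kills no curve of $\mu$, each piece is a pair of pants or a twice-punctured projective plane, and no embedded essential arc in a piece gives a flat turn for $r$.*

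*Proof.* Take $\mu$ maximal such that $r$ kills none of its curves and every piece has large image. We suppress $r$ from the notation. All boundary curves of a piece $S$ are nontrivial. Each of the following cases contradicts maximality.

*$S$ has a non-separating two-sided curve $c$.* If $c$ is trivial, replace it by its band sum with a boundary curve, which is nontrivial. If $S\setminus c$ had image in a maximal small subgroup $E$, malnormality would put the stable letter in $E$ as well. So we may add $c$.

*$S$ is planar, with boundary relation $x_1\cdots x_b=1$ and $b\ge4$.* After cyclic relabeling, $x_1\not\sim x_2$. If $\langle x_3,\dots,x_b\rangle$ is large, add the curve $x_1x_2$. Otherwise this group lies in a maximal small subgroup $E$. Then $x_1x_2\in E$, so neither $x_1$ nor $x_2$ lies in $E$. We may then add the curve $x_2x_3$.

*$S$ is a projective plane with at least three holes.* Either a given one-sided curve or its band sum with a boundary curve is nontrivial. Cut along a nontrivial one. The result is planar, with at least four boundary curves, all nontrivial, and it has large image. The previous case provides a curve to add.

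So the pieces have the required types. Suppose that an embedded essential arc in $S$ is flat. Let $R$ be a regular neighborhood of the arc together with the boundary curves it meets. By malnormality, $\pi_1R$ has image in a maximal small subgroup $E$. Since $\chi(R)=\chi(S)=-1$ and $S$ has no non-separating two-sided curve, the complement of $R$ consists of collars and Möbius bands. Square roots of elements of $E$ lie in $E$, so $\pi_1S$ has small image. This is a contradiction. ∎

**Proposition 5.3.** *For every finite $F\subset Q\setminus\{1\}$, some retraction $G\to H$ kills no element of $F$ and sends the non-peripheral ones to loxodromic elements.*

*Proof.* No retraction kills a nontrivial peripheral element, so assume that $F$ contains none. Take $\mu$ from Lemma 5.2 and $\rho=(rD_\mu^n)_\omega$. Let $\mu'$ be the image of $\mu$ under a high power of a pseudo-Anosov map. Then $\mu\cup\mu'$ fills $\Sigma$, each curve of $\mu'$ crosses $\mu$ more than six times, and each element of $F$ crosses $\mu'$.

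We claim that $\rho$ is injective on each piece $S$ of $\mu'$.

If $S$ misses $\partial\Sigma$, then $\mu$ cuts $S$ into convex discs. So every closed geodesic in $S$ crosses $\mu$ and meets the pieces of $\mu$ in embedded arcs. By Lemmas 5.1 and 5.2, its image is hyperbolic in $\mathcal T$.

If $S$ contains a component $a$ of $\partial\Sigma$, then $\pi_1S$ has a basis $a,b$ in which the other boundary curves are among $b$, $ab$, $ab^2$. One of these curves, say $x$, belongs to $\mu'$. Since $x$ is simple, $\rho(x)$ has translation length $2i(x,\mu)>12$. The element $\rho(a)\neq1$ fixes a vertex $v$, so $d(v,\rho(b)v)>6$. Lemma 3.4 proves the claim.

Up to translation, the axes of elements of $F$ in $T_{\mu'}$ contain finitely many turns $\{e,e'\}$. For each, $c_e$ and $c_{e'}$ are non-commuting elements of a conjugate of a piece group, which is free. By the claim, $\rho(w(c_e,c_{e'}))\neq1$. So for some $n$, the retraction $f=rD_\mu^n$ kills no curve of $\mu'$ and makes none of these turns flat. Now apply Lemma 5.1 to $f$ and $\mu'$, followed by Lemma 3.3(3). ∎

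**Lemma 5.4.** *There is an arational measured lamination $\lambda$ on $\Sigma$ that is a limit of weighted multicurves and is not the lift of a measured lamination under any covering $\Sigma\to\Sigma'$ of degree $d>1$.*

*Proof.* Exceptional surfaces with boundary carry no arational lamination, so we need only consider non-exceptional $\Sigma'$.

Let $\mu$ be a multicurve whose pieces all have $\chi=-1$, and give its curves distinct weights. Suppose that $\mu$ is the lift of $\mu'$. Since the weights are distinct, each curve $c'$ of $\mu'$ has connected preimage. Since $\chi=-1$, each piece of $\mu$ covers its image with degree one. If $c'$ were two-sided, its two sides would therefore have $2d$ preimages, whereas a single curve has only two sides. So all curves of $\mu'$ are one-sided. Then $\mu'$ has a single piece, and $\Sigma'$ is non-orientable with $\chi=-1$. This is excluded. Hence no lamination in the mapping class group orbit of $\mu$ is a lift.

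Let $\nu$ be the attracting lamination of a pseudo-Anosov map $\phi$, and let $\mathcal X$ be the closure of its orbit in the compact space $\mathcal{PML}(\Sigma)$. Twisting $\nu$ about the curves of $\mu$, with large exponents in suitable proportions, shows that $[\mu]\in\mathcal X$. Since $\phi^k[\mu]\to[\nu]$, the orbit of $[\mu]$ is also dense in $\mathcal X$.

For each covering, the lifts form a closed set missing the orbit of $[\mu]$. For each non-peripheral simple closed geodesic $c$, the set $\{i(\cdot,c)=0\}$ is closed and misses the orbit of $[\nu]$. These countably many sets are nowhere dense in $\mathcal X$. Baire's theorem provides $\lambda$. ∎

**Proposition 5.5.** *There are retractions $f_n:G\to H$ and numbers $t_n\to\infty$ such that $|f_n|=O(t_n)$ and $\|f_n(q)\|/t_n\to i(\lambda,q)$ for all $q\in Q$.*

*Proof.* Take weighted multicurves $\mu_n\to\lambda$, and enumerate $Q=\{q_1,q_2,\dots\}$. Fix $n$. Apply Proposition 5.3 to the curves of $\mu_n$ and to finitely many elements $w(c_e,c_{e'})$. We obtain a retraction $f$ making those curves loxodromic, with no flat turn on the axes of $q_1,\dots,q_n$.

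Let $D_t$ twist $\lfloor t\,m_c/\|f(c)\|\rfloor$ times about each curve $c$ of $\mu_n$, where $m_c$ is its weight. Let $d_n$ be the weighted metric on $T_{\mu_n}$, and let $v$ be the base vertex. As $t\to\infty$, formula (2) gives
$$|fD_t(s)|\le t\,d_n(v,sv)+O(1),\qquad \|fD_t(q_i)\|=t\,i(\mu_n,q_i)+O(1)$$
for generators $s$ of $G$ and for $i\le n$. The equality holds because consecutive loxodromic elements in (2) are independent. The long segments of their quasi-axes therefore have bounded overlap, and concatenate with bounded loss.

Choose $t_n\ge n$ so that all the errors are below $t_n/n$, and put $f_n=fD_{t_n}$. Finally, $d_n(v,sv)$ is bounded in $n$. Indeed, $s$ is represented by a fixed loop crossing $\Sigma$ in finitely many arcs, and the laminations $\mu_n$ converge. ∎

## 6. ∀∃-embeddings from floors

Put $j=f_\omega:G\to H^*$, with $f_n$ as in Proposition 5.5. An *extension* is a finitely generated group $L$ with a homomorphism $u:G\to L$, such that some embedding $L\to H^*$ composed with $u$ equals $j$. We identify $H$ with $u(H)$.

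**Proposition 6.1.** *For every extension $(L,u)$ and every finite $F\subset L\setminus\{1\}$, there is $\sigma:L\to G$ with $\sigma u=\mathrm{id}$ and $1\notin\sigma(F)$.*

*Proof.* By Lemma 3.1, we may assume the statement for all extensions that are proper quotients of $(L,u)$.

**Step 1: free products.** Suppose that $L=L_1*L_2$, with $u(G)\le L_1$ and $L_2\ne1$. Write the elements of $F$ in normal form. By induction there is $\sigma_1:L_1\to G$, with $\sigma_1u=\mathrm{id}$, killing none of their syllables in $L_1$. By Lemma 3.1 there is $\sigma_2:L_2\to H$ killing none of their syllables in $L_2$.

Choose $c\in G\setminus\{1\}$ so that $E(c)$ contains none of the images of these syllables. By Lemma 3.3(1) applied to $G$, the map $\sigma_1*(c^n\sigma_2c^{-n})$ a.s. kills no element of $F$. So from now on we assume that $L$ is freely indecomposable relative to $u(G)$.

**Step 2: shortening.** Choose $h_n:L\to H$ shortest subject to $h_nu=f_n$ and $1\notin h_n(F)$. Such maps exist a.s. If $h_\omega$ is not injective, apply induction to its image. So assume that it is injective.

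Since $t_n=O(|h_n|)$, we have $|h_n|\to\infty$. Let $T$ be the limit tree. It is minimal by Lemma 3.6, because $H$ fixes $o$. Put $\kappa=\lim t_n/|h_n|$.

If $\kappa=0$, then $u(G)$ fixes $o$. Theorem 4.2 with $B=u(G)$ gives shorter maps that extend $f_n$ and a.s. kill no element of $F$. This contradicts the choice of $h_n$, so $\kappa>0$.

The length function of $Q$ on $T$ is therefore $\kappa\,i(\lambda,\cdot)$. So its minimal subtree $Y$ is the tree dual to $\kappa\lambda$. In particular $u$ is injective on $Q$, and we identify $Q$ with its image.

**Step 3: the surface.** The group $L$ is freely indecomposable relative to $H$. Indeed, in a free splitting relative to $H$, the boundary subgroups of $Q$ are elliptic, and hence so is $Q$. Adjacent vertex groups of the splitting of $G$ share elements with nontrivial image. So they all fix the same vertex, and $u(G)$ is elliptic.

Apply Theorem 3.7. The tree $Y$ is indecomposable, and so lies in a single vertex tree [Gu, §1]. That vertex tree is neither simplicial nor a line. So it is dual to a lamination $\lambda'$ on a surface $\Sigma'$, and $Q\le\pi_1\Sigma'$.

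Boundary subgroups of $Q$ are elliptic, and hence peripheral in $\pi_1\Sigma'$. By (F4) the inclusion comes from a covering $\Sigma\to\Sigma'$. Comparing length functions shows that $\kappa\lambda$ is the lift of $\lambda'$. By Lemma 5.4 the degree is one. So $Y$ is itself a vertex tree, with stabilizer $Q$.

In the skeleton of the graph of actions, collapse all edges not incident to a translate of $Y$. The result is a minimal $L$-tree. Call its vertices other than the translates of $Y$ *exterior*. The large group $H$ fixes an exterior vertex, with stabilizer $L'$, say.

The edges at $Y$ correspond to points of $Y$. Their stabilizers are nontrivial by relative indecomposability, so they are distinct maximal boundary subgroups of $Q$. Conversely, each maximal boundary subgroup lies in a $u(G)$-conjugate of $H$, and so fixes an exterior vertex. The path from $Y$ to that vertex cannot pass through a translate of $Y$, since distinct edge stabilizers there intersect trivially. So the path is an edge.

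Thus the Bass–Serre tree of $G$ maps equivariantly to this tree, bijectively on the star of the central vertex. The splitting of $L$ is therefore that of $G$ with $H$ replaced by $L'$. In other words,
$$L=L'*_HG.$$

**Step 4: the inequations.** Define $\sigma_n:L\to G$ to be $h_n$ on $L'$ and the identity on $G$. Write $g\in F$ in normal form $l_0\alpha_1l_1\cdots\alpha_ml_m$. Here $l_i\in L'$, and the $\alpha_i$ are essential arcs in $\Sigma$ between base points on the boundary. Whenever $\alpha_i$ ends and $\alpha_{i+1}$ starts on the same boundary component, with group $\langle b\rangle$, we have $l_i\notin\langle b\rangle$. If $m=0$, then $\sigma_n(g)=h_n(g)\ne1$ a.s.

Let $m\geq1$. The image under $\sigma_n$ fails to be in normal form only at indices as above where $h_n(l_i)=b^{k_n}$ a.s. At such an index $|k_n|\to\infty$, because $h_\omega$ is injective. Merge the arcs across these indices.

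A concatenation of essential arcs separated by unbounded powers of boundary curves is a.s. essential. This is Lemma 3.3(1) for the free group $Q$, with $\mathcal E$ its family of boundary subgroups. So $\sigma_n(g)$ a.s. has a normal form containing an arc, and is nontrivial. ∎

*Proof of Main Proposition B.* Suppose that $H\models\forall\bar x\,\exists\bar y\ \psi(\bar x,\bar y)$, where $\psi$ is quantifier-free with constants in $H$. Let $\bar g$ be a tuple in $G$. By Łoś's theorem, $\psi(j(\bar g),\bar y)$ holds for some $\bar y$ in $H^*$.

Apply Proposition 6.1 to $L=\langle j(G),\bar y\rangle$, taking for $F$ the nontrivial values of the words occurring in $\psi$. The resulting $\sigma$ preserves the truth value of every atomic subformula. Hence $G\models\psi(\bar g,\sigma(\bar y))$. ∎

## 7. Preretractions from ∀∃-embeddings

Let $G\in\mathcal C$ be large, and let $H\preceq_2G$ be proper. By Lemma 2.2, $H\in\mathcal C$ is large. Consider the Grushko decomposition of $G$ relative to $H$. If it has an infinite cyclic factor, then $G$ is a floor relative to $H$. So assume that it has none.

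If the factor containing $H$ is bigger than $H$, call it $A$ and put $A_0=H$. Otherwise let $A$ be another factor and put $A_0=1$. Write $G=A*C$, and let $\pi:G\to A$ kill $C$. Then $\pi(H)=A_0\neq A$. By Lemma 2.2(3), every parabolic subgroup of $A$ is conjugate in $A$ into $A_0$. In particular, $A$ is large.

Suppose first that $A$ is a closed surface group with $\chi\le-2$, so that $H\le C$. Use the standard presentation, with relator $\prod[a_i,b_i]$ or $\prod a_i^2$, and choose $h\in H\setminus\{1\}$. Cutting along $a_1$ gives a centered splitting of $G$ with non-exceptional surface and exterior group $\langle a_1\rangle*C$. Define a retraction onto this group as follows.

- In the orientable case, send $a_2$ to $h$.
- In the non-orientable case, send $(a_2,a_3,a_4)$ to $(a_1^{-1},h,h^{-1})$.

Kill all remaining generators other than $a_1$. The image of the central group contains the free group $\langle a_1,h\rangle$. So $G$ is a floor relative to $H$.

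In all other cases, let $\Lambda$ and $\mathcal M$ be given by Proposition 1.10. Let $\mathcal H$ be the set of homomorphisms $A\to H$ that are the identity on $A_0$.

The next statement replaces the factor sets of [Pn, Pz]. By allowing a loxodromic element to become parabolic, we avoid the bending moves and rank conditions of [Pz].

**Proposition 7.1.** *There are a finite set $\mathcal F\subset\mathcal H$ and a finite set $K$ of loxodromic elements of $A$ with the following property. Every $f\in\mathcal H$ is related to a map in $\mathcal F$, or to a map in $\mathcal H$ sending some element of $K$ to a non-loxodromic element.*

*Proof.* Suppose not. Enumerate $\mathcal H$ and the loxodromic elements of $A$. Choose $f_n$ violating the conclusion for the first $n$ terms of both lists.

Choose $\alpha_n\in\operatorname{Aut}(A,A_0)$ minimizing $|f_n\alpha_n|$. If $A_0=1$, minimize over conjugates of $f_n$ as well. Since $\mathcal M$ has finite index, a.s. $\alpha_n=m_n\beta$ with $m_n\in\mathcal M$ and $\beta$ fixed. Replace $f_n$ by the related map $f_nm_n$.

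Each loxodromic element of $A$ a.s. has loxodromic image under $f_n$. Parabolic elements are conjugate into $A_0$, and so are not killed. Hence $f_\omega$ is injective. If $|f_n\beta|\to\infty$, then Lemma 3.6 and Theorem 4.2, with $B=A_0$, contradict minimality. So $|f_n|$ is a.s. bounded.

By Lemma 3.3(2), $f_\omega(A)\le\hat H$, where $\mathcal E$ consists of parabolic subgroups of $H$. Thus $A$ acts on $\mathcal T$, and $A_0$ fixes an $H$-vertex. No loxodromic element of $A$ fixes an $E^*$-vertex, and so none fixes an edge.

By Proposition 1.10(4), each vertex group $A_v$ of $\Lambda$ is elliptic in $\mathcal T$. It contains a loxodromic element or is conjugate into $A_0$. In both cases it fixes an $H$-vertex, so $f_\omega(A_v)$ is conjugate into $H$.

Since $A_v$ is finitely generated, $f_n|_{A_v}$ is a.s. conjugate to one fixed homomorphism. Therefore almost all the $f_n$ are related to a single element of $\mathcal H$. This contradicts their choice. ∎

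*Proof of Main Proposition A.* It remains to treat the case where $\Lambda$ is defined. The group $A$ is finitely presented and $A_0$ is finitely generated, so membership of $\mathcal H$ is a finite system of equations with constants in $H$. Being related is an existential condition by Lemma 2.1. Being non-loxodromic is existential by Lemma 2.2(3). So Proposition 7.1 is a ∀∃-sentence true in $H$, and it holds in $G$.

Apply it to the inclusion $A\to G$. We obtain a preretraction $p:A\to G$ such that either $p\in\mathcal F$, or $p(k)$ is non-loxodromic for some $k\in K$. In the first case $\pi p(A)\le A_0\ne A$. In the second case $\pi p(k)$ is non-loxodromic. Either way, $\pi p$ is not an automorphism of $A$.

By Lemma 1.12, some surface group $Q$ of $\Lambda$ is not mapped isomorphically by $p$ onto a conjugate of itself. Since $p$ is a preretraction, $p(Q)$ is large and $p$ is a conjugation on each boundary subgroup of $Q$.

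Collapse the edges of $\Lambda$ not incident to this vertex, and add the free factor $C$ to an exterior group. This gives a centered splitting of $G$ in which $H$ fixes an exterior vertex. By Proposition 1.9, $G$ is a floor relative to $H$. ∎
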